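# The LMO functor from a satellite formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheptea, Habiro and Massuyeau extended the Le–Murakami–Ohtsuki invariant to a tensor-preserving functor on Lagrangian cobordisms. We give a short proof of their theorem, for the same functor and for any rational associator. We regard a composite $M\circ N$ as a satellite of the top arcs of $M$, with pattern $N$. The Lagrangian condition makes the linking matrix of these arcs vanish, so the Gaussian integral of the satellite splits into two independent integrals. Taking $M$ to be the identity then determines the contribution of $N$.

## 1. Introduction

Let $\mathcal{LC}ob_q$ be the category of Lagrangian $q$-cobordisms and ${}^{ts}\!\mathcal A$ the category of top-substantial Jacobi diagrams. A Lagrangian $q$-cobordism $M$ from genus $g$ to genus $f$ is the exterior of a tangle $\gamma$ in a homology cube $B$. Write
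$$z(M)=\chi^{-1}Z(B,\gamma)$$
for the symmetrized Kontsevich–LMO invariant of this tangle. All definitions are recalled in §2.

Cheptea, Habiro and Massuyeau define a series $\mathsf T_g$ by a Gaussian integral involving the Baker–Campbell–Hausdorff series. Their main theorem [CHM, Theorem 4.13] says that $\widetilde Z(M)=z(M)\circ\mathsf T_g$ is a tensor-preserving functor. We prove it in the following form.

**Theorem.** *Let $w$ be a bracketed word of length $g$. The series $J_g=z(\mathrm{Id}_w)$ depends only on $g$ and is invertible in ${}^{ts}\!\mathcal A(g,g)$.*

**(A)** *For Lagrangian $q$-cobordisms $N\colon w'\to w$ and $M\colon w\to v$,*
$$z(M\circ N)=z(M)\circ J_g^{-1}\circ z(N).\tag{1}$$
*The assignment $w\mapsto |w|$, $M\mapsto z(M)\circ J_g^{-1}$ is a tensor-preserving functor $\mathcal{LC}ob_q\to{}^{ts}\!\mathcal A$ that extends the LMO invariant of homology spheres.*

**(B)** *We have $J_g^{-1}=\mathsf T_g$. Hence this functor is $\widetilde Z$.*

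Part (A) is proved in §3 and is already a complete construction of the functor. Part (B), proved in §4, is a genus-one check that matches it with the original formula. In §5 we obtain the version with rational homology [CHM, Remark 4.14].

### Previous work

The LMO invariant is due to Le, Murakami and Ohtsuki [LMO]. Its description as a Gaussian integral is due to Bar-Natan, Garoufalidis, Rozansky and Thurston [BGRT]. Earlier TQFT-like extensions appear in [MO, CL].

The only proof of the theorem known to me is the original one, on which the generalizations [No, Ka, Mou] build. It has four steps.

1. Composition of cobordisms is described by surgery on $2g$ additional circles [CHM, Theorem 2.10].
2. The resulting integral is evaluated using Baker–Campbell–Hausdorff kernels, iterated integration, and the signature of a $4\times4$ block matrix [CHM, Lemma 4.10].
3. Strut parts are controlled by a group-likeness theorem of Jackson, Moffatt and Morales and by an explicit formula for composing Gaussians [CHM, Theorem 3.6 and Lemmas 3.17, 4.4, 4.5, 4.9, 4.12].
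4. An idempotent argument shows that identities are preserved.

Habiro and Massuyeau [HM] later gave a simpler construction by cabling. It applies to the subcategory of *special* Lagrangian cobordisms, where no surgery is needed. That subcategory contains no nontrivial homology cube.

### What is new

The theorem is that of [CHM]; the proof is new. The proof of (A) uses none of steps 1–4. It adds no surgery circles, the linking matrix of the composite is block diagonal, and identities are preserved by definition. In exchange it uses the cabling formula for the ordinary Kontsevich integral, whose one-paragraph proof is included.

Cabling was used with special cobordisms in [CHM, Lemma 5.5] and [HM], and I borrow that idea. There the lower cobordism is the pattern, and one cables the *bottom* arcs of the upper one. Those arcs may link, so this would change the linking matrix of a surgery link in the pattern. We exchange the roles and cable the *top* arcs of the lower cobordism, which have zero linking matrix. This exchange lets cabling handle all Lagrangian cobordisms.

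The identity $\mathsf T_1=J_1^{-1}$ was noted in [CHM, proof of Lemma 5.7] as a consequence of the theorem. We prove it directly, using the simplest instance of the surgery move of step 1. We take only definitions and conventions from [CHM].

## 2. Definitions and standard facts

### 2.1. Diagrams

Let $\mathcal A(X,C)$ be the degree-completed $\mathbb Q$-space of Jacobi diagrams, modulo AS, IHX and STU, whose legs lie on an oriented 1-manifold $X$ or are coloured by a finite set $C$. We omit $X$ or $C$ when it is empty. Juxtaposition denotes disjoint union, and $x\cdot y$ denotes stacking $y$ on top of $x$.

The Poincaré–Birkhoff–Witt isomorphism $\chi_S$ [BN] averages over all ways of attaching the $s$-coloured legs to an interval labelled $s$, for each $s\in S$. We drop the subscript when all colours are involved.

A *strut* $s\frown t$ is a component consisting of one edge with two coloured ends. It is an *$S$-strut* if both colours lie in $S$. A symmetric matrix $\Lambda$ indexed by colours is identified with $\sum_{s,t}\Lambda_{st}\,(s\frown t)$. The pairing $\langle x,y\rangle_S$ is the sum of all ways of gluing all $s$-legs of $x$ to all $s$-legs of $y$, for every $s\in S$.

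When finitely many series are glued, struts may join end to end into chains. Suppose the colours allow only chains of bounded length, and in particular no closed chains. A diagram of degree $d$ has at most $3d$ edges, so only finitely many terms contribute in each degree. The gluings may then be performed in any order. This applies to every reordering of gluings below.

Put $[g]^\pm=\{1^\pm,\dots,g^\pm\}$. The space ${}^{ts}\!\mathcal A(g,f)$ consists of the series in $\mathcal A([g]^+\cup[f]^-)$ with no $[g]^+$-strut. The composite $x\circ y$ glues the $i^+$-legs of $x$ to the $i^-$-legs of $y$ in all ways. The identity is $\mathrm{Id}_g=\exp\sum_i(i^-\frown i^+)$, and $\otimes$ is disjoint union with shifted indices. We also write $x\circ y$ when $x$ and $y$ carry further colours.

### 2.2. Cobordisms

Let $F_g$ be the surface of genus $g$ with one boundary component and standard curves $\alpha_i,\beta_i$. A cobordism $M\colon F_g\to F_f$ is a compact connected oriented 3-manifold with parametrized boundary, having $F_g$ on top and $F_f$ at the bottom. Write $\alpha_i^+,\beta_i^+$ and $\alpha_j^-,\beta_j^-$ for the classes in $H_1(M;\mathbb Z)$ of the top and bottom curves. The cobordism is *Lagrangian* if

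- **(L1)** the classes $\alpha_j^-,\alpha_i^+,\beta_i^+$ generate $H_1(M;\mathbb Z)$;
- **(L2)** each $\alpha_i^+$ is a linear combination of the $\alpha_j^-$.

The objects of $\mathcal{LC}ob_q$ are bracketed words in one letter $\bullet$. Its morphisms $w\to v$ are the Lagrangian cobordisms $F_{|w|}\to F_{|v|}$, up to homeomorphism relative to the boundary. The composite $M\circ N$ has $N$ on top of $M$, and $\otimes$ is juxtaposition.

Let $V_g^+\colon F_0\to F_g$ be the handlebody in which the $\beta_i$ bound discs. Let $V_f^-\colon F_f\to F_0$ be the one in which the $\alpha_j$ bound discs. Each is a regular neighbourhood of its square face $F_0$ together with standard framed oriented arcs, one through each handle. Thus
$$B=V_f^-\circ M\circ V_g^+$$
has the boundary of a cube and contains a tangle $\gamma=\gamma^-\cup\gamma^+$. There are $f$ bottom arcs, labelled by $[f]^-$, and $g$ top arcs, labelled by $[g]^+$. The pair $(B,\gamma)$ is the *bottom-top tangle* of $M$. Its endpoints are bracketed by substituting $(+-)$ for $\bullet$ in $w$ and $v$.

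The exterior of $\gamma$ is $M$. The meridians of $\gamma$ are the $\alpha_j^-$ and $\beta_i^+$, and the framed longitudes of $\gamma^+$ are the $\alpha_i^+$. Each arc has adjacent endpoints, and linking matrices $\mathrm{Lk}$ are computed after closing the arcs by short segments.

With the conventions of [CHM], the tangle of $\mathrm{Id}_\bullet$ is the *clasp* $I$ in the standard cube: a 0-framed cap hooked with a 0-framed cup, with linking number $+1$. The tangle $I_w$ of $\mathrm{Id}_w$ consists of $|w|$ clasps side by side.

We use the relative Lickorish–Wallace theorem (see [Ro]).

> **(F1)** Two compact connected oriented 3-manifolds with the same boundary are related, relative to that boundary, by surgery on a framed link.

### 2.3. The Kontsevich–LMO invariant

Fix a rational Drinfeld associator. Let $Z$ be the Kontsevich integral of framed $q$-tangles in the standard cube [LM1]. It respects stacking and juxtaposition. Let $\nu$ be its value on the unknot. As in [CHM], the cap with boundary $(+-)$ has value $1$ and the cup with boundary $(+-)$ has value $\nu$.

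A *presentation* of $M$ is a diagram $\tau=K\cup\gamma$ in the standard cube such that surgery on the framed oriented link $K$ gives the bottom-top tangle of $M$. Presentations exist by (F1). We cut the diagram into elementary slices and choose a base point on each component of $K$, between two slices.

Let $\check Z(\tau)$ be the product of the values of the slices, with a copy of $\nu$ inserted at each base point and the circles left open there. Put $G(\tau)=\chi^{-1}\check Z(\tau)$. This series is coloured by the components of $\tau$. We also write $K$ for the set of components of $K$.

The Kontsevich integral is group-like, and its degree-one part is given by linking numbers. This has the following standard consequence [BGRT, Part II, §2].

> **(F2)** $G(\tau)$ is the product of $e^{\mathrm{Lk}(\tau)/2}$ and a strutless series with constant term $1$.

A series $a$ is *integrable in $K$*, with *covariance* $\Lambda$, if $a=e^{\Lambda/2}a'$, where $\Lambda$ is an invertible symmetric $K\times K$ matrix and $a'$ has no $K$-strut. Its Gaussian integral and normalized Gaussian integral are
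$$\int_K a=\big\langle e^{-\Lambda^{-1}/2},a'\big\rangle_K,\qquad \oint_K a=U_+^{-\sigma_+}U_-^{-\sigma_-}\int_K a.$$
Here $\sigma_\pm$ count the positive and negative eigenvalues of $\Lambda$. The constant $U_\pm\in\mathcal A(\varnothing)$ is $\int G$ for the $(\pm1)$-framed unknot.

> **(F3)** If $\mathrm{Lk}(K)$ is invertible over $\mathbb Q$, then $\oint_K G(\tau)$ depends only on the $q$-tangle $(B,\gamma)$ obtained by surgery. If $\gamma$ is empty and $B$ is an integral homology cube, it is the LMO invariant of $B$ capped off with a ball.

This is the invariance of the Aarhus integral [BGRT, Part II, §§3, 5.1, and Part III]; see also [BL, Proposition 2.2] and [Mof]. The invariance proof is local and is the same whether the components of $\gamma$ are circles or arcs. Fact (F3) is needed to state the theorem, and [CHM, §3.5] takes it from the literature in the same way. By definition,
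$$z(M)=\oint_K G(\tau).$$

## 3. Proof of (A)

### 3.1. Splitting the integral

**Lemma 1.** *Let $M$ be Lagrangian. In every presentation of $M$, the matrix $\mathrm{Lk}(K)$ is unimodular. There is a presentation with $\mathrm{Lk}(K,\gamma)=0$ and $\mathrm{Lk}(\gamma^+)=0$.*

*Proof.* By (L1) and (L2), the meridians of $\gamma$ generate $H_1(M)$. So $H_1(B)=0$ and $\mathrm{Lk}(K)$ is unimodular.

Sliding an arc over a component of $K$ adds or subtracts a row of $\mathrm{Lk}(K)$ to its vector of linking numbers with $K$. We can therefore arrange $\mathrm{Lk}(K,\gamma)=0$.

The surgery relations now just kill the meridians of $K$. So $H_1(M)$ is free on the meridians of $\gamma$, and $\mathrm{Lk}(\gamma)$ expresses the longitudes in this basis. By (L2), no top meridian occurs in a top longitude. $\square$

Call such a presentation *good*. For a good presentation, (F2) gives
$$G(\tau)=e^{\mathrm{Lk}(K)/2}\,a',\quad\text{where $a'$ has no $[g]^+$-strut and no strut with an end in $K$.}\tag{2}$$
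Integration over $K$ therefore creates no struts, and $z(M)\in{}^{ts}\!\mathcal A(g,f)$.

**Lemma 2.** *Let $K,L,S$ be disjoint sets of colours. Let $a=e^{\Lambda/2}a'$ be integrable in $K$ and have no $L$-legs. Let $b=e^{\Lambda'/2}b'$ be integrable in $L$ and have no $K$-legs. Suppose that $a'$ has no $S$-strut and no strut with an end in $K$. Then $\langle a,b\rangle_S$ is integrable in $K\cup L$ with covariance $\Lambda\oplus\Lambda'$, and*
$$\oint_{K\cup L}\langle a,b\rangle_S=\Big\langle\oint_K a,\ \oint_L b\Big\rangle_S.$$

*Proof.* We have $\langle a,b\rangle_S=e^{(\Lambda\oplus\Lambda')/2}\langle a',b'\rangle_S$. In the last factor, every $K$-leg is adjacent to a trivalent vertex. An $L$-strut could arise only from an $L$-strut of $b'$ or from a chain through an $S$-strut of $a'$, and neither exists.

So the covariance is $\Lambda\oplus\Lambda'$, and the two sides contain the same powers of $U_\pm$. Both sides glue the same four series $e^{-\Lambda^{-1}/2}$, $a'$, $b'$, $e^{-\Lambda'^{-1}/2}$. Chains have at most five struts, so the order of gluing does not matter. $\square$

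Juxtaposing good presentations and taking $S=\varnothing$ gives
$$z(M\otimes M')=z(M)\otimes z(M').\tag{3}$$
In particular $J_g=J_1^{\otimes g}$, whatever the bracketing.

By (F2), $J_1=G(I)=\mathrm{Id}_1-E$, where every term of $E$ has a trivalent vertex. Composition adds the numbers of trivalent vertices, so $\sum_{n\ge0}E^{\circ n}$ converges and is inverse to $J_1$. Hence $J_g$ is invertible. All struts in $J_g^{\pm1}$ have the form $i^-\frown i^+$.

### 3.2. Satellites

Let $u=(u_1,\dots,u_g)$ be bracketed words in $+$ and $-$, possibly empty. Given a presentation $\tau$ with $g$ top arcs, form $\tau^u$ slice by slice: replace the $i$-th top arc by parallel copies, oriented and bracketed according to $u_i$. Let $\Delta^u$ be the corresponding operation on Jacobi diagrams. It replaces each leg on a top arc by the signed sum of its lifts.

The next lemma and its proof follow Le and Murakami [LM2]; see also [HM, §3.7].

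**Lemma 3.** *There is a series $c_u$ of diagrams on vertical strands, depending only on $u$, such that $\check Z(\tau^u)=\Delta^u\check Z(\tau)\cdot c_u$ for every $\tau$.*

*Proof.* A local isotopy turns an extremum around at the cost of a crossing and a twist. So assume that all caps and cups of the top arcs run from left to right. On rebracketings, crossings and twists, $Z$ commutes with cabling. This holds respectively by definition, by the hexagon relations, and because a twist has value $\exp(\pm\frac12\,\text{chord})$ and cables to a full twist. For a cap, $Z(\cap^{u_i})$ and $\Delta^{u_i}Z(\cap)$ are units of the algebra $\mathcal A(\downarrow^{u_i})$, so they differ by the insertion of an element $p_i$ of this algebra. A cup likewise gives an element $q_i$. By STU and IHX, such elements commute with the signed sum of the lifts of a leg, so they slide along the cable. Straightening a zigzag shows that $q_ip_i=1$. The extrema along a top arc read cup, cap, …, cap, cup. All insertions therefore cancel except one $q_i$, which we slide to the top face. $\square$

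**Proposition 4.** *Let $N\colon w'\to w$ be Lagrangian, with $|w'|=h$ and $|w|=g$. There are a finite set $L$ and a series $k\in\mathcal A([g]^-\cup L\cup[h]^+)$ with the following property. For every Lagrangian $M\colon w\to v$ and every good presentation $\tau=K\cup\gamma$ of $M$, there is a presentation $\tau_N$ of $M\circ N$, with surgery components $K\cup L$, such that*
$$G(\tau_N)=G(\tau)\circ k.$$

*Proof.* The bottom-top tangle of $M\circ N$ is obtained from that of $M$ by replacing $V_g^+$ with $N\circ V_h^+$. By (F1), $N\circ V_h^+$ results from surgery on a framed link $L\subset V_g^+$. After an isotopy, its $h$ top arcs form a tangle $\upsilon\subset V_g^+\setminus L$.

View $V_g^+$ as a slab with $g$ handles hanging from it. Arrange that $L\cup\upsilon$ runs through the $i$-th handle in parallel strands, described by a word $u_i$, and bracket $u_i$ arbitrarily. Let $P$ be the part of $L\cup\upsilon$ in the slab, and put the base points of $L$ on $P$. These choices depend only on $N$.

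In a presentation $\tau$ of $M$, the handlebody $V_g^+$ is a thin neighbourhood of the top face and the framed arcs $\gamma^+$. Hence $\tau_N=\tau^u\cdot P$ presents $M\circ N$.

For any series $x$ whose colours include $[g]^+$, define
$$R(x)=\chi^{-1}_{L\cup[h]^+}\Big(\Delta^u\chi_{[g]^+}(x)\cdot c_u\cdot\check Z(P)\Big).$$
The stacking joins the cabled arcs and the arcs of $P$ into intervals indexed by $L\cup[h]^+$. The operator $R$ does not touch the other legs of $x$. Lemma 3 gives, for every presentation $\tau$,
$$G(\tau_N)=R\big(G(\tau)\big).\tag{4}$$

Put $k=R(\mathrm{Id}_g)$, and let $x$ have no $[g]^+$-strut. Then $y\mapsto x\circ y$ is a continuous linear operation that touches only the $[g]^-$-legs of $y$. It commutes with $\chi$ in the other colours, and hence with $\chi^{-1}$. It also commutes with cabling and stacking. Therefore
$$R(x)=R(x\circ\mathrm{Id}_g)=x\circ R(\mathrm{Id}_g)=x\circ k.\tag{5}$$
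If $\tau$ is good, then by (2) this applies to $x=G(\tau)$. $\square$

### 3.3. Conclusion

Apply Proposition 4 first to $M=\mathrm{Id}_w$, with its good presentation $I_w$. We get $J_g\circ k=G(\rho)$ for a presentation $\rho$ of $N$ with surgery components $L$. Thus $k=J_g^{-1}\circ G(\rho)$.

The series $G(\rho)$ is integrable in $L$, by Lemma 1 and (F2). Lemma 2 with $K=\varnothing$ shows that $k$ is integrable in $L$ and that
$$\oint_L k=J_g^{-1}\circ z(N).\tag{6}$$

Now let $\tau$ be a good presentation of any $M$. Proposition 4, equation (2) and Lemma 2 give
$$z(M\circ N)=\oint_{K\cup L}\big(G(\tau)\circ k\big)=\Big(\oint_K G(\tau)\Big)\circ\Big(\oint_L k\Big)=z(M)\circ J_g^{-1}\circ z(N).$$
This is (1).

Composing (1) on the right with $J_h^{-1}$ shows that $M\mapsto z(M)\circ J_g^{-1}$ preserves composition. It preserves identities by the definition of $J_g$. It preserves tensor products by (3), and it sends the empty word to $0$. For $g=f=0$ we have $J_0=1$, so it is the LMO invariant by (F3). This proves (A). $\blacksquare$

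## 4. Proof of (B)

We recall the definition of $\mathsf T_g$ from [CHM, §4.4]. Let $T$ be the mirror clasp, with linking number $-1$, bottom arc $y_-$ and top arc $y_+$. Write $Z(T^\nu)$ for $Z(T)$ with a copy of $\nu$ on each arc. Put $\lambda(x,y;r)=\chi_r^{-1}(e^xe^y)$, where $e^x$ is the exponential of an edge joining the interval $r$ to an $x$-coloured leg. Then
$$W=\big\langle\lambda(1^-,y_-;r_-)\,\lambda(1^+,y_+;r_+),\ \chi^{-1}Z(T^\nu)\big\rangle_{\{y_-,y_+\}},$$
$$\mathsf T_1=U_+^{-1}U_-^{-1}\int_{\{r_-,r_+\}}W,\qquad \mathsf T_g=\mathsf T_1^{\otimes g}.$$
It suffices to treat $g=1$.

Consider the stack of three clasps $\kappa=I\cdot T\cdot I$. It contains two 0-framed circles, a lower one $r_-$ and an upper one $r_+$, which form a Hopf link.

*Surgery on $r_-\cup r_+$ turns $\kappa$ into $I$.* To see this, place the bottom arc $a$ of $\kappa$ in a vertical plane $\Pi$. Take $T$ to be the reflection of the lower clasp in its top face, with orientations reversed. The lower half of $r_+$ then also lies in $\Pi$. The circle $r_-$ straightens to a round circle perpendicular to $\Pi$. Its disc is pierced exactly twice, by the top of $a$ and by the bottom of $r_+$.

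Slide $a$ over $r_+$ along the flat band in $\Pi$ joining these two points. The new arc misses the disc. It consists of two vertical strands and a parallel copy of the upper half of $r_+$. Now $r_-$ is a 0-framed meridian of $r_+$, so both circles can be erased by the slam-dunk move. What remains is the upper clasp $I$, as claimed. By (F3), $\oint G(\kappa)=J_1$.

Gluing the $x$-legs of a diagram to $e^x$ is the operation $\chi_x$. So gluing to $\lambda(x,y;r)$ puts the $x$-legs and the $y$-legs on two arcs, joins these arcs end to end, and applies $\chi_r^{-1}$. Base each circle of $\kappa$ at the junction that this leaves open. Since $J_1=G(I)$, the definition of $W$ gives
$$J_1\circ W\circ J_1=G(\kappa),\qquad\text{that is,}\qquad W=J_1^{-1}\circ G(\kappa)\circ J_1^{-1}.$$

All struts of $J_1^{-1}$ join $1^-$ to $1^+$, so Lemma 2 with $K=\varnothing$ applies to both compositions. The covariance of $W$ is therefore $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$, for which $\sigma_+=\sigma_-=1$. Hence
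$$\mathsf T_1=\oint W=J_1^{-1}\circ\Big(\oint G(\kappa)\Big)\circ J_1^{-1}=J_1^{-1}.\qquad\blacksquare$$

## 5. Rational Lagrangian cobordisms

The theorem remains true if (L1) and (L2) are imposed only on rational homology. Good presentations need not exist in this case, and we use one further standard fact [BGRT, Part II, §2.4].

> **Iterated integration.** Let $a$ be integrable in $K\cup L$, and suppose that the $K\times K$ block of its covariance is invertible. Then $\int_K a$ is integrable in $L$, its covariance is the Schur complement of that block, and $\int_{K\cup L}a=\int_L\int_K a$.

The same identity holds for $\oint$, because the covariance is congruent to the direct sum of the block and its Schur complement.

Let $\tau=K\cup\gamma$ be any presentation of a rational Lagrangian cobordism $M$. As in Lemma 1, $H_1(B;\mathbb Q)=0$, so $\mathrm{Lk}(K)$ is invertible over $\mathbb Q$. Completing the square in (F2) shows that $z(M)$ is $e^{Q/2}$ times a strutless series, where
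$$Q=\mathrm{Lk}(\gamma)-\mathrm{Lk}(\gamma,K)\,\mathrm{Lk}(K)^{-1}\,\mathrm{Lk}(K,\gamma).$$
Use the surgery relations to eliminate the meridians of $K$ from $H_1(M;\mathbb Q)$. The meridians of $\gamma$ then form a basis, and $Q$ expresses the longitudes in this basis. By (L2) the top block of $Q$ vanishes, so $z(M)$ has no $[g]^+$-strut.

The proofs of (4), (5) and (6) are unchanged. The operator $R$ does not touch $K$-legs, so it commutes with $\oint_K$. Using iterated integration, then (5), then Lemma 2 with $K=\varnothing$ and (6), we obtain
$$z(M\circ N)=\oint_L\oint_K R\big(G(\tau)\big)=\oint_L R\big(z(M)\big)=\oint_L\big(z(M)\circ k\big)=z(M)\circ J_g^{-1}\circ z(N).$$
Equation (3) also holds, since the integral of a product of series with disjoint sets of colours is the product of their integrals. The functorial statement follows as in §3.3.
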